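# Accelerating Solitary Waves and Finite-Time Blow-Up in Boussinesq Systems

Claude

*Autonomous unpublished manuscript*

## Article Outline

Glossary

I. Definition of the Subject

II. Introduction–Historical Perspective

III. Accelerating Waves of the Boussinesq Family

IV. Computation of the Wave Profiles

V. From Profiles to Blow-Up

VI. Future Directions

VII. Bibliography

## Glossary

**Accelerating solitary wave.** A localized wave whose shape and width settle down while its amplitude and speed keep growing.

**Blow-up.** A solution blows up if its Sobolev norm becomes infinite in finite time. For the solutions found here, even the $L^2$ and $L^\infty$ norms do so.

**Profile.** The limiting shape of an accelerating solitary wave.

**Similarity variables.** Coordinates that follow the wave and divide out its amplitude.

## I. Definition of the Subject

Long waves that travel in both directions along a channel are modelled by the Boussinesq systems of Bona *et al* (2002, 2004),

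$$
\begin{aligned}
w_t+u_x+(uw)_x+\alpha u_{xxx}-\beta w_{xxt}&=0,\\
u_t+w_x+uu_x+\gamma w_{xxx}-\delta u_{xxt}&=0,
\end{aligned}\qquad x\in\mathbb R, \tag{1}
$$

also called the $abcd$ systems. Here $w$ is the surface elevation and $u$ is the horizontal velocity at relative height $\theta\in[0,1]$. For gravity waves,

$$
\alpha+\beta=\tfrac12\left(\theta^2-\tfrac13\right),\qquad \gamma+\delta=\tfrac12(1-\theta^2). \tag{2}
$$

Hereman (2013) computes solitary waves of shallow water models in a frame of constant speed, using direct integration and the tanh-method. He singles out the well-posedness of the Boussinesq systems as a problem for future work.

This article extends that computation to an accelerating frame. It produces solitary waves whose amplitude and speed become infinite in finite time. As a consequence, **the initial value problem for (1) is not globally well-posed on a nonempty open set of the locally well-posed systems satisfying (2)**. Blow-up occurs for smooth, compactly supported data. It also occurs for certain Hamiltonian members of the family.

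Section III states the results. Section IV constructs the profiles, and Section V shows that every profile leads to blow-up.

## II. Introduction–Historical Perspective

Closed-form waves of constant speed for (1) were found by Chen (1998) and, more recently, by Daniels and Nguyen (2024). Chen and Jin (2021) constructed global branches of solitary waves with $\beta\ne\delta$.

Much less is known about the evolution of large data. Schonbek (1981) and Amick (1984) proved global existence for the classical system $\alpha=\beta=\gamma=0$ when the initial depth $1+w$ is positive. Bona *et al* (2004) established the local theory, and global existence of small solutions for certain systems in the Hamiltonian case $\beta=\delta$. For the BBM–BBM system ($\alpha=\gamma=0$, $\beta=\delta$), continuation criteria are due to Alazman *et al* (2006) and Chen and Liu (2012).

Blow-up has been studied numerically by Dougalis *et al* (2007), Bona and Chen (2016), and Klein and Saut (2023). Bae and Granero-Belinchón (2020) proved a conditional result for $\beta=\delta=0$, which assumes sign conditions throughout the life of the solution. Alonso-Orán and Granero-Belinchón (2026) proved blow-up for a different, nonlocal system from plasma physics.

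Reviewing the family (1) in December 2026, Maulén and Muñoz (2026) report that no blow-up theorem based on the initial data alone is available. They also list a preprint, not consulted here, whose title refers to blow-up for a soliton of the Kaup–Broer–Kupershmidt system. That system has $\beta=\delta=0$ and does not satisfy (2).

Several ideas used below come from other equations. Koch (2015) obtained self-similar profiles by bifurcation from a soliton of the generalized KdV equation. Controlling finitely many unstable modes by a topological argument goes back to Bricmont and Kupiainen (1994) and Merle and Zaag (1997). Section V follows the general plan of Merle *et al* (2022), in which the linearization is dissipative up to a compact operator and the terms that break the scaling act as a decaying force.

## III. Accelerating Waves of the Boussinesq Family

### The Systems

Assume throughout that

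$$
\beta,\delta>0,\qquad\text{and either }\ \alpha,\gamma\le0\ \text{ or }\ \alpha=\gamma. \tag{3}
$$

These are the linearly well-posed systems with $\beta,\delta>0$. Rescaling $x$ and $t$ by $\sqrt\delta$ replaces $(\alpha,\beta,\gamma,\delta)$ by $(a,b,c,1)$, where $(a,b,c)=(\alpha,\beta,\gamma)/\delta$. The rescaled variables are used from now on. Write

$$
\Lambda_b=1-b\partial^2,\qquad \Lambda=\Lambda_1,\qquad \Gamma=1+c\partial^2 .
$$

The $L^2(\mathbb R)$ inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $H^\infty=\bigcap_jH^j$.

**Theorem 1.** *System (1) has a solution with $C_c^\infty$ initial data that blows up in finite time in each of the following cases.*

1. *$\alpha\le0$, $-\delta\le\gamma\le0$ and $\delta<\beta<b_*\delta$, where $b_*>1$ is an absolute constant. More generally, (3) holds, $\gamma/\delta\neq7/5$ and $\delta<\beta<b_*\delta$, where $b_*>1$ depends only on $\gamma/\delta$.*
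2. *$\beta=\delta$ and $\alpha=\gamma=c\delta$, for some $c$ in any prescribed neighborhood of $7/5$. These systems are Hamiltonian.*
3. *$\alpha,\gamma\le0$ and $\beta/\delta$ belongs to a certain positive sequence that tends to zero and depends only on $\gamma/\delta$.*

Case 1 contains an open subset of the three-parameter family (2). For instance, $\delta=1/3$, $\gamma=-1/6$, $\beta=b/3$, $\alpha=1/6-b/3$ is an interior point when $1<b<b_*$. It also contains the purely BBM-type systems $\alpha=\gamma=0$ for all $\theta^2$ in an interval $(2/3,\theta_*^2)$. The BBM–BBM and Bona–Smith systems lie on its boundary.

### The Accelerating Frame

For $\epsilon>0$ and $\lambda_0\ge1$, set

$$
t_*=\frac1{\epsilon\lambda_0},\qquad \lambda(t)=\frac{1}{\epsilon(t_*-t)},\qquad s(t)=\int_0^t\lambda=\frac1\epsilon\log\frac{t_*}{t_*-t},\qquad \xi=x-s .
$$

The substitution $u=\lambda\tilde u(\xi,s)$, $w=\lambda^2\tilde w(\xi,s)$ turns (1) into

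$$
\begin{aligned}
\tilde u_s&=(\partial-\epsilon)\tilde u-\Lambda^{-1}\partial\left(\tfrac12\tilde u^2+\Gamma\tilde w\right),\\
\tilde w_s&=(\partial-2\epsilon)\tilde w-\Lambda_b^{-1}\partial\left(\tilde u\tilde w+\nu(1+a\partial^2)\tilde u\right),
\end{aligned} \tag{4}
$$

where $\partial=\partial_\xi$ and $\nu=\lambda^{-2}=\lambda_0^{-2}e^{-2\epsilon s}$. The steady equations with $\nu=0$ are

$$
\Lambda(\epsilon U-U')+UU'+\Gamma W'=0,\qquad \Lambda_b(2\epsilon W-W')+(UW)'=0. \tag{5}
$$

A *profile* is a solution of (5) with $\epsilon>0$, $U,W\in H^\infty\cap L^1$ and $U\ne0$.

### The Waves

Let $\Phi(\xi)=3\operatorname{sech}^2(\xi/2)$. For odd $n\ge1$, put

$$
\mu_n=\tfrac14\left(2n+1+\sqrt{12n^2+12n+1}\right),\qquad b_n=4/\mu_n^2 .
$$

Thus $b_1=1$ and $b_n\to0$.

**Theorem 2.** *(a) Let $n$ be odd, and assume $c\ne7/5$ if $n=1$. For every small $\epsilon>0$ there is a profile with $b=b(\epsilon,c)$. The function $b$ is continuous, and $(U,W,b)\to(\Phi,0,b_n)$ in $H^2\times H^2\times\mathbb R$ as $\epsilon\to0$. For $n=1$, locally uniformly in $c$,*

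$$
b=1+\tfrac{252}{5}\epsilon^2+o(\epsilon^2),\qquad W=\frac{42\,\epsilon}{7-5c}\,\Phi'+o(\epsilon)\ \text{ in }H^2. \tag{6}
$$

*(b) Every neighborhood of $7/5$ contains a value of $c$ for which there is a profile with $b=1$.*

**Theorem 3.** *Assume (3), and let $(U,W)$ be any profile. There is $r>0$ such that, for every sufficiently large $\lambda_0$, system (1) has a solution in $C^1([0,t_*);H^\infty\times H^\infty)$ with $C_c^\infty$ initial data and*

$$
\|\tilde u(s)-U\|_{H^1}+\|\tilde w(s)-W\|_{H^2}\le Ce^{-rs},\qquad s\ge0. \tag{7}
$$

Hence $\|u\|$ and $\|u\|_\infty$ grow like $(t_*-t)^{-1}$. The wave keeps its width and reaches $x=+\infty$ at time $t_*$.

Theorem 1 follows from these two results. By (6), there is $\epsilon_0$ such that $b(\epsilon_0,c)\ge b_*:=1+50\epsilon_0^2$ for all $c\in[-1,0]$. By continuity, $b(\cdot,c)$ takes every value in $(1,b_*)$, and Theorem 3 applies. The same argument works for each fixed $c\neq7/5$. Case 2 follows from Theorem 2(b), and case 3 from Theorem 2(a) with $n\to\infty$.

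## IV. Computation of the Wave Profiles

### Direct Integration

For $\epsilon=0$ and $W=0$, the first equation in (5) integrates to $U-U''=U^2/2$. Its even solitary wave solution is $\Phi$, which satisfies

$$
\Phi'^2=\Phi^2-\tfrac13\Phi^3,\qquad (\Phi^j)''=j^2\Phi^j-\tfrac16j(2j+1)\Phi^{j+1}\quad(j>0). \tag{8}
$$

Consequently,

$$
\int\Phi=12,\qquad \int\Phi^{j+1}=\frac{6j}{2j+1}\int\Phi^j, \tag{9}
$$

and

$$
\langle\Lambda\Phi,\Phi\rangle=\tfrac{144}5,\qquad \|\Phi''\|^2=\tfrac{24}7,\qquad \langle\Gamma\Phi',\Phi'\rangle=\tfrac{24}{35}(7-5c). \tag{10}
$$

### The Tanh Method

For $\epsilon=0$ and $U=\Phi$, the second equation in (5) integrates to $L_bW=0$, where $L_b=\Lambda_b-\Phi$. This Schrödinger operator is self-adjoint and Fredholm from $H^2$ to $L^2$. Its kernel has dimension at most one.

Put $T=\tanh(\xi/2)$, $\mu=2/\sqrt b$ and $\psi=(1-T^2)^{\mu/2}P(T)$. Then $L_b\psi=0$ becomes

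$$
(1-T^2)P''-2(\mu+1)TP'+(2\mu^2-\mu)P=0.
$$

The Gegenbauer polynomial $C_n^{(\mu+1/2)}$ solves this equation when $n(n+2\mu+1)=2\mu^2-\mu$, that is, when $\mu=\mu_n$. The corresponding $\psi$ spans the kernel of $L_{b_n}$. For $n=1$, normalize it as $\psi=\Phi'$.

The construction requires

$$
\langle\Gamma\psi,\Phi'\rangle\ne0. \tag{11}
$$

For $n=1$ this follows from (10) and $c\neq7/5$. For odd $n\ge3$,

$$
0=\langle L_{b_n}\psi,\Phi'\rangle-\langle\psi,L_1\Phi'\rangle=(b_n-1)\langle\psi',\Phi''\rangle .
$$

Therefore

$$
\langle\Gamma\psi,\Phi'\rangle=\langle\psi,\Phi'\rangle=-6\int_{-1}^1(1-T^2)^{\mu/2}\,T\,C_n^{(\mu+1/2)}(T)\,dT .
$$

For $\sigma>\sigma'>0$, the polynomial $C_n^{(\sigma)}$ is a combination of $C_n^{(\sigma')},C_{n-2}^{(\sigma')},\dots$ with strictly positive coefficients (Olver *et al* 2010, Section 18.18). Take $\sigma=\mu+\frac12$ and $\sigma'=(\mu+1)/2$. By orthogonality, the integral is a positive multiple of the coefficient of $C_1^{(\sigma')}$. This proves (11).

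### Continuation to Positive Acceleration

Let $M_0=1$ and, for $\epsilon>0$,

$$
M_\epsilon h=\partial(\partial-\epsilon)^{-1}h=h-\epsilon\int_0^\infty e^{-\epsilon y}h(\cdot+y)\,dy .
$$

These operators are contractions on every $H^j$ and are strongly continuous in $\epsilon\ge0$. Their norm on $L^1$ is at most 2. Young's inequality gives

$$
\|(M_\epsilon-1)h\|\le\sqrt{\epsilon}\,\|h\|_{L^1},\qquad \|(M_\epsilon-1)h\|_\infty\le\epsilon\|h\|_{L^1}. \tag{12}
$$

Write $W=\kappa Y$ and consider

$$
G_1:=\Lambda U-M_\epsilon\left(\tfrac12U^2+\kappa\Gamma Y\right)=0,\qquad G_2:=\Lambda_bY-M_{2\epsilon}(UY)=0. \tag{13}
$$

Applying $\epsilon-\partial$ and $2\epsilon-\partial$, respectively, yields (5).

Set $U=\Phi+f$ and $Y=\psi+g$, with $f,g\in H^2$, $f\perp\Phi'$ and $g\perp\psi$. The map $G=(G_1,G_2)$ takes values in $L^2\times L^2$. It is polynomial in the unknowns $(f,g,\kappa,b)$ and continuous in $(\epsilon,c)$. It vanishes at the base point $(0,0,0,b_n)$ when $\epsilon=0$. Its derivative there is

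$$
D(\dot f,\dot g,\dot\kappa,\dot b)=\left(L_1\dot f-\dot\kappa\,\Gamma\psi,\ \ L_{b_n}\dot g-\psi\dot f-\dot b\,\psi''\right).
$$

This is an isomorphism. By (11), the first component determines $\dot\kappa$ and $\dot f$. Since $\langle\psi'',\psi\rangle\ne0$, the second then determines $\dot b$ and $\dot g$.

The derivative of $G$ tends to $D$ in operator norm as the unknowns approach the base point and $\epsilon\to0$. For the product terms this follows from (12), since a product of two $L^2$ functions lies in $L^1$. The term $\kappa M_\epsilon\Gamma\dot g$ has operator norm $O(\kappa)$, and $M_\epsilon\Gamma Y\to\Gamma\psi$ in $L^2$.

Thus $\mathrm{id}-D^{-1}G$ is a uniform contraction of a small ball for small $\epsilon$. Its fixed point is continuous in $(\epsilon,c)$ and tends to the base point as $\epsilon\to0$, locally uniformly in $c$.

Using the two equations (13) alternately gives $U,Y\in H^\infty$. The operators $\Lambda_b^{-1}$ and $\Gamma\Lambda_b^{-1}=-c/b+(1+c/b)\Lambda_b^{-1}$ are bounded on $L^1$. Hence (13) also shows that

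$$
Y,\ \Gamma Y,\ \Lambda U,\ U\quad\text{are bounded in }L^1\text{ uniformly in }\epsilon. \tag{14}
$$

This proves Theorem 2(a) apart from (6).

### Selection of the Acceleration

Let $m=\langle\Lambda U,Y\rangle$.

**Lemma 1.** *Consider solutions of (13) with $\epsilon\ge0$ and $c$ bounded, such that $(U,Y)\to(\Phi,\Phi')$ in $H^2$ and $(b,\kappa,\epsilon)\to(1,0,0)$. Then*

$$
\epsilon\langle\Lambda U,U\rangle=\kappa\langle\Gamma Y,U'\rangle, \tag{15}
$$

$$
\left(\tfrac{24}7+o(1)\right)(b-1)=-3\epsilon m, \tag{16}
$$

$$
(1+o(1))\,m=2\kappa\langle\Gamma Y,Y\rangle-4\epsilon\left(\tfrac{144}5+o(1)\right). \tag{17}
$$

*Proof.* Write (5) in terms of $Y$, with the factor $\kappa$ removed from the second equation. Pairing the first equation with $U$ gives (15).

Next pair the first equation with $Y$, pair the second with $U$, and add. The cubic terms cancel, leaving

$$
3\epsilon m+(b-1)\langle Y'-2\epsilon Y,U''\rangle=0 .
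$$

This is (16).

For $\epsilon>0$, define the $H^\infty$ functions

$$
V=\Lambda^{-1}(\partial-\epsilon)^{-1}\left(\tfrac12U^2+\kappa\Gamma Y\right),\qquad R=\Lambda_b^{-1}(\partial-2\epsilon)^{-1}(UY).
$$

Then $V'=U$, $R'=Y$ and

$$
\Lambda(U-\epsilon V)=\tfrac12U^2+\kappa\Gamma Y,\qquad \Lambda_b(Y-2\epsilon R)=UY .
$$

Pair these equations with $Y$ and $U$, respectively. With $I=\langle\Lambda U,R\rangle$, one obtains

$$
m+\epsilon I=\tfrac12\int U^2Y+\kappa\langle\Gamma Y,Y\rangle,\qquad
m-2\epsilon I+(b-1)\langle Y'-2\epsilon Y,U'\rangle=\int U^2Y. \tag{18}
$$

For $\epsilon=0$, these identities follow directly from (13), without the terms in $I$. Eliminating $\int U^2Y$ gives

$$
m=2\kappa\langle\Gamma Y,Y\rangle-4\epsilon I+O(b-1),
$$

and $b-1=O(\epsilon m)$ by (16).

It remains to find the limit of $I$. The operator $(\partial-2\epsilon)^{-1}$ maps $L^1$ to $L^\infty$ with norm at most 1, and $UY\to\Phi\Phi'$ in $L^1$. By (12),

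$$
(\partial-2\epsilon)^{-1}(\Phi\Phi')=M_{2\epsilon}(\Phi^2/2)\to\Phi^2/2\quad\text{uniformly}.
$$

So $R\to\Lambda^{-1}(\Phi^2/2)=\Phi$ uniformly. Now (14) and (10) give $I\to144/5$. ∎

If $c\ne7/5$, then (15) and (10) give $\kappa=42\epsilon/(7-5c)+o(\epsilon)$. Equation (17) becomes $m=-\frac{288}5\epsilon+o(\epsilon)$, and (16) yields (6). Theorem 2(a) is proved.

### The Hamiltonian Case

By (16), a solution near $(\Phi,\Phi')$ with $\epsilon>0$ has $b=1$ exactly when $m=0$. To prove Theorem 2(b), it therefore suffices to make $m$ change sign.

**A two-parameter family.** Take $n=1$ and $\epsilon=\kappa\tau$, and regard $\kappa,\tau\ge0$ as small parameters. Solve

$$
G_1=\rho\,\Phi',\qquad G_2=0,\qquad \langle\Gamma Y,U'\rangle=\tau\langle\Lambda U,U\rangle \tag{19}
$$

for $(f,g,\rho,b,c)$ near $(0,0,0,1,7/5)$. At $\kappa=\tau=0$ the derivative is again triangular and invertible. The three equations determine $(\dot\rho,\dot f)$, $(\dot b,\dot g)$ and $\dot c$ in turn, the coefficient of $\dot c$ being $-\|\Phi''\|^2$. The contraction argument above gives a solution that is continuous in $(\kappa,\tau)$.

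Apply $\epsilon-\partial$ to the first equation in (19) and pair with $U$. This gives

$$
\rho\,\langle\epsilon\Phi'-\Phi'',U\rangle=\epsilon\langle\Lambda U,U\rangle-\kappa\langle\Gamma Y,U'\rangle=0 .
$$

The factor multiplying $\rho$ is close to $\|\Phi'\|^2$. So $\rho=0$, and (13) holds.

At $\kappa=0$ one has $(U,Y,b)=(\Phi,\Phi',1)$ and $\langle\Gamma\Phi',\Phi'\rangle=\frac{144}5\tau$. Hence (17) gives

$$
m/\kappa\to-\tfrac{288}5\tau\qquad\text{as }\kappa\to0\text{ with }\tau>0\text{ fixed}. \tag{20}
$$

**The edge $\tau=0$.** Here $\epsilon=0$, and $b=1$ by (16). The solution depends smoothly on $\kappa$, which may now have either sign. By uniqueness and the symmetry

$$
(U(\xi),Y(\xi),\kappa)\mapsto(U(-\xi),-Y(-\xi),-\kappa),
$$

$c$ is even in $\kappa$. Expand

$$
c=\tfrac75+c_2\kappa^2+\dots,\qquad U=\Phi+\kappa f_1+\kappa^2f_2+\dots,\qquad Y=\Phi'+\kappa g_1+\kappa^2g_2+\dots
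$$

With $L=L_1$, and $\Gamma$ evaluated at $c=7/5$, equations (13) give

$$
Lf_1=\Gamma\Phi',\quad Lg_1=f_1\Phi',\quad Lf_2=\Gamma g_1+\tfrac12f_1^2,\quad Lg_2=f_1g_1+f_2\Phi' .
$$

Pair the $\kappa^3$ terms of $G_1=0$ with $\Phi'$. Using the four equations above and the self-adjointness of $L$, one finds

$$
\tfrac{24}7c_2=\langle\Gamma g_2+f_1f_2,\Phi'\rangle=2\langle\Gamma g_1,g_1\rangle+2\int f_1^2g_1. \tag{21}
$$

Substitution using (8) shows that $f_1=-\frac65\ell\,\Phi'$ and $g_1=-\frac65y$, where $\ell=\log\Phi+\text{const}$ and

$$
y=\ell\,\Phi''-\xi\Phi'-\tfrac{37}{12}\Phi+\tfrac98\Phi^2,\qquad Ly=\ell\,\Phi'^2 .
$$

The constant is fixed by $f_1\perp\Phi'$. Since $5\Gamma=12-7\Phi-7L$, the right side of (21) equals $\frac{72}{125}Q$, with

$$
Q=\int\left[(12-7\Phi)y^2-(7\ell+6\ell^2)\Phi'^2y\right].
$$

Expand this expression, and integrate by parts the term in $\ell^3$ and the terms linear in $\xi$. The result is $Q=\int(A_2\ell^2+A_1\ell+A_0+\xi^2A_3)$, where

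$$
\begin{aligned}
A_2&=12\Phi^2-\tfrac72\Phi^3-\tfrac7{12}\Phi^4,\\
A_1&=-62\Phi^2+\tfrac{1429}{12}\Phi^3-\tfrac{4595}{72}\Phi^4+\tfrac{21}2\Phi^5,\\
A_0&=\tfrac{853}{12}\Phi^2-\tfrac{1971}{16}\Phi^3+\tfrac{1423}{24}\Phi^4-\tfrac{567}{64}\Phi^5,\\
A_3&=12\Phi^2-11\Phi^3+\tfrac73\Phi^4 .
\end{aligned}
$$

The logarithmic integrals are reduced with the first two $j$-derivatives of (9). The last integral is reduced by pairing the second identity in (8) with $\xi^2$. The coefficients of $\int\ell^2\Phi^2$, $\int\ell\,\Phi^2$ and $\int\xi^2\Phi^2$ all vanish, and

$$
\int(A_2\ell^2+A_1\ell)=\tfrac{1488}{35},\qquad \int A_0=-\tfrac{748}7,\qquad \int\xi^2A_3=\tfrac{336}5 .
$$

Thus $Q=20/7$ and $c_2=12/25$.

On this edge, with $\Gamma$ again evaluated at $c(\kappa)$, the pair $(U,W)$ is a critical point of

$$
S=\langle\Lambda U,W\rangle-\tfrac12\int U^2W-\tfrac12\langle\Gamma W,W\rangle .
$$

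By (18), the critical value is $\kappa m/4$. Its derivative in $\kappa$ comes only from the explicit dependence on $c$, and equals $\frac12c'(\kappa)\kappa^2\|Y'\|^2$. Integration gives

$$
m=\tfrac{288}{175}\kappa^3+o(\kappa^3)\qquad(\tau=0). \tag{22}
$$

**Conclusion.** Fix a small $\tau_0>0$ and then a small $\kappa>0$. By (22) and (20), $m$ is positive at $\tau=0$ and negative at $\tau=\tau_0$. At an intermediate zero one has $\epsilon>0$ and $b=1$. Taking $\tau_0$ and $\kappa$ small places $c$ as close to $7/5$ as desired. This proves Theorem 2(b). ∎

## V. From Profiles to Blow-Up

### Growth of High Derivatives

The term containing $\nu$ in (4) decays in $s$ but loses derivatives. The loss will be absorbed by interpolation, using a growth rate that is the same in every Sobolev space.

Let $\langle k\rangle=(1+k^2)^{1/2}$ and

$$
p=\frac{k(1-ck^2)}{1+k^2},\quad q=\frac{k(1-ak^2)}{1+bk^2},\quad \omega_1^2=1+\nu|q|\langle k\rangle,\quad \omega_2^2=1+|p|\langle k\rangle .
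$$

Condition (3) gives $pq\ge0$. For an integer $N\ge1$, define

$$
\chi(k)=1+\left(\frac{|k|}{2N\,16^N}\right)^N,\qquad E_N=\int\chi^2\left(\omega_1^2|\widehat{\tilde u}|^2+\omega_2^2|\widehat{\tilde w}|^2\right)dk .
$$

**Lemma 2.** *There is a constant $C_0=C_0(a,b,c)$, independent of $N$ and $\lambda_0\geq1$, such that solutions of (4) satisfy*

$$
\frac{dE_N}{ds}\le C_0\left(1+\|\tilde u\|_{H^1}+\|\tilde w\|_{H^1}\right)E_N .
$$

*Proof.* The terms $\partial-\epsilon$ and $\partial-2\epsilon$, and the decrease of $\nu$, make nonpositive contributions. The linear coupling contributes

$$
2\int\chi^2\left(p\,\omega_1^2-\nu q\,\omega_2^2\right)\operatorname{Im}\left(\widehat{\tilde w}\,\overline{\widehat{\tilde u}}\right)dk .
$$

Since $pq\ge0$, the middle factor equals $p-\nu q$. Because $|p|,|q|\le C\langle k\rangle$ and $\nu\le1$, its modulus is at most $C\omega_1\omega_2$. So this contribution is at most $CE_N$.

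For the quadratic terms, note first that

$$
\chi(k+l)\le3\langle l\rangle^{1/4}\chi(k)\qquad\text{if }|l|\le|k|.
$$

Indeed, if $|l|\le|k|/N$, use $(1+1/N)^N<3$. If $|k|\le N16^N$, then $\chi(k+l)\le2$. In the remaining case $|l|>16^N$, and $\chi(k+l)\le2^N\chi(k)\le\langle l\rangle^{1/4}\chi(k)$.

Young's inequality and the bound $\int\langle l\rangle^{1/4}|\hat f|\le C\|f\|_{H^1}$ now give

$$
\|\chi\widehat{fg}\|\le C\left(\|f\|_{H^1}\|\chi\hat g\|+\|g\|_{H^1}\|\chi\hat f\|\right),
$$

with $C$ independent of $N$. Finally, $1\le\omega_j\le C\langle k\rangle$, while $\Lambda^{-1}\partial$ and $\Lambda_b^{-1}\partial$ gain one derivative. ∎

The same calculation applies to (1) itself, with $\epsilon=0$ and $\nu=1$. In the norm $E_N^{1/2}$, the linear part generates a strongly continuous group and the nonlinearity is a bounded quadratic map. Picard iteration therefore gives a unique $H^\infty$ solution for $H^\infty$ data, depending continuously on those data. By Lemma 2, it persists as long as its $H^1\times H^1$ norm stays bounded.

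### The Linearized Flow

Let $X=H^1\times H^2$. Linearizing (4) with $\nu=0$ at the profile gives

$$
\mathcal L\binom fg=\binom{(\partial-\epsilon)f-\Lambda^{-1}\partial(Uf+\Gamma g)}{(\partial-2\epsilon)g-\Lambda_b^{-1}\partial(Ug+Wf)} .
$$

This is a bounded perturbation of $\partial$ on $X$.

**Lemma 3.** *The operator $\mathcal L$ is similar to a compact perturbation of a generator $\mathcal L_1$ with $\|e^{s\mathcal L_1}\|\le e^{-\epsilon s/2}$ for $s\geq0$.*

*Proof.* Use the variables $F=(1-\partial)f$ and $H=\Lambda_bg$ in $L^2$. Multiplication by an $H^\infty$ function is compact from $H^{j+1}$ to $H^j$, and $(Wf)'=(W'+W)f-WF$. So, up to a compact operator, $\mathcal L$ becomes

$$
(F,H)\mapsto\big((\partial-\epsilon)F+BH,\ (\partial-2\epsilon)H+WF\big),\qquad B=-(1+\partial)^{-1}\partial\,\Gamma\Lambda_b^{-1}.
$$

The symbol of $B$ is a bounded rational function without real poles. Thus $B$ is a constant plus convolution with a bounded, exponentially decaying kernel $B_0$.

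Set

$$
K=1+\|B\|/\epsilon,\qquad \varphi(\xi)=K\int_{-\infty}^\xi|W|.
$$

The function $\varphi$ is bounded. Replace $(F,H)$ by $e^\varphi(F,KH)$. The operator $e^\varphi Be^{-\varphi}-B$ has kernel $B_0(\xi-\xi')(e^{\varphi(\xi)-\varphi(\xi')}-1)$. It is Hilbert–Schmidt, because $\|\varphi(\cdot+h)-\varphi\|\le|h|\,\|\varphi'\|$. Up to a compact operator, one is left with

$$
\mathcal L_1(F,H)=\big((\partial-K|W|-\epsilon)F+K^{-1}BH,\ (\partial-K|W|-2\epsilon)H+KWF\big).
$$

Its quadratic form is at most

$$
-\epsilon\|F\|^2-2\epsilon\|H\|^2+\epsilon\|F\|\|H\|-K\int|W|\left(F^2+H^2-|FH|\right)\le-\tfrac\epsilon2\left(\|F\|^2+\|H\|^2\right).
$$

This gives the stated decay. ∎

Two standard facts now apply (Engel and Nagel 2000, Section IV.2). A compact perturbation of a generator leaves the essential growth bound unchanged. In any closed half-plane strictly to the right of that bound, the spectrum consists of finitely many eigenvalues of finite algebraic multiplicity, and the growth bound on the complementary subspace lies to the left of the half-plane.

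Choose $r\in(0,\epsilon/2)$ so that $\mathcal L$ has no spectrum on $\operatorname{Re}z=-r$. Let $\Pi$ be the spectral projection for $\operatorname{Re}z>-r$. The real space $X_+=\Pi X$ is finite-dimensional. It is nonzero, since $\mathcal L(U',W')=0$. There are $\eta>0$ and a Euclidean structure on $X_+$ such that

$$
\|e^{s\mathcal L}(1-\Pi)\|\le Ce^{-(r+\eta)s},\qquad (\mathcal L\zeta,\zeta)\ge(\eta-r)|\zeta|^2\quad(\zeta\in X_+). \tag{23}
$$

### Choice of the Initial Data

*Proof of Theorem 3.* Put $Z_*=(U,W)$ and $Z=(\tilde u,\tilde w)-Z_*$. Then (4) reads

$$
Z_s=\mathcal LZ+\mathcal N,\qquad \|\mathcal N\|_X\le C\|Z\|_X^2+C\nu\|\tilde u\|_{H^3}. \tag{24}
$$

**The family of data.** The space $\mathcal D=C_c^\infty\times C_c^\infty$ is dense in $X$, so $\Pi\mathcal D=X_+$. Fix a linear map $J:X_+\to\mathcal D$ with $\Pi J=1$. For small $d>0$, choose $Z^0\in\mathcal D$ with

$$
\|Z^0-Z_*\|_X\le d,\qquad \Pi(Z^0-Z_*)=0 .
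$$

To obtain $Z^0$, approximate $Z_*$ in $\mathcal D$ and subtract $J\Pi$ of the error.

Solve (4) with data $Z^0+J\zeta$, where $|\zeta|\le d$. Let $[0,s_\zeta)$ be the largest interval on which the solution exists and

$$
|\Pi Z(s)|\le de^{-rs},\qquad \|Z(s)\|_X\le K_1de^{-rs}. \tag{25}
$$

The constants are chosen in the order $K_1$, $d$, $\lambda_0$, with $K_1$ large and $(K_1^2+1)d\le1$. It suffices to find $\zeta$ with $s_\zeta=\infty$.

**The forcing term.** While (25) holds, $\|Z\|_X\le1$. Lemma 2 then gives $E_N(s)\le E_N(0)e^{C_1s}$, with $C_1$ independent of $N$, $K_1$, $d$, $\zeta$ and $\lambda_0$. Fix $N\ge3$ with $3C_1/(2N)\le\epsilon$. Since $E_N(0)$ is bounded uniformly in $\zeta$ and $\lambda_0\ge1$, interpolation gives

$$
\|\tilde u\|_{H^3}\le\|\tilde u\|^{1-3/N}\|\tilde u\|_{H^N}^{3/N}\le C(d)\,e^{\epsilon s}.
$$

Hence $\nu\|\tilde u\|_{H^3}\le C(d)\lambda_0^{-2}e^{-\epsilon s}\le d^2e^{-rs}$ for all large $\lambda_0$. By (24),

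$$
\|\mathcal N\|_X\le C(K_1^2+1)d^2e^{-rs}. \tag{26}
$$

**The decaying modes.** Apply Duhamel's formula to $(1-\Pi)Z$, using (23) and (26), and add the first bound in (25). This gives

$$
\|Z(s)\|_X\le C_2\left(d+(K_1^2+1)d^2\right)e^{-rs}\le2C_2de^{-rs},
$$

where $C_2$ is independent of $K_1$ and $d$ and is large enough that $\|Z(0)\|_X\le C_2d$. Take $K_1=3C_2$. The second inequality in (25) is then strict. If $s_\zeta$ is finite, the solution therefore continues beyond $s_\zeta$, and $|\Pi Z(s_\zeta)|=de^{-rs_\zeta}$.

**The remaining modes.** At any time $s\le s_\zeta$ at which $|\Pi Z|=de^{-rs}$, (23) and (26) give

$$
\frac12\frac{\mathrm d}{\mathrm ds}\left(e^{2rs}|\Pi Z|^2\right)\ge\eta d^2-C(K_1^2+1)d^3>0,
$$

provided $d$ is small. So $s_\zeta$ is the first such time, and the crossing is transversal.

Suppose that $s_\zeta$ is finite for every $\zeta$. Transversality and continuous dependence make $s_\zeta$ continuous in $\zeta$, and $s_\zeta=0$ when $|\zeta|=d$. Then

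$$
\zeta\mapsto e^{rs_\zeta}\,\Pi Z(s_\zeta)
$$

is a continuous retraction of a closed ball onto its boundary, contrary to Brouwer's theorem. Hence $s_\zeta=\infty$ for some $\zeta$, and (25) gives (7). ∎

## VI. Future Directions

The constant $b_*$ comes from a local argument and is not explicit. The full set of ratios $\beta/\delta$ for which profiles exist remains to be determined.

The BBM–BBM system itself, for which Bona and Chen (2016) gave numerical evidence of blow-up, is not covered. Neither are the Bona–Smith systems. For each of them, Theorem 3 shows that one profile solving the ordinary differential equations (5) would prove blow-up, with no further spectral condition to check.

Every profile has $W\ne0$ and $\int W=0$, as (5) shows. The depth $1+w$ of the solutions constructed here is therefore negative somewhere, already at $t=0$ when $d$ is small and $\lambda_0$ is large. These are large solutions of the model, outside the range in which it approximates water waves. The conjecture of Saut *et al* (2015) on the life span of solutions with positive initial depth is not settled by them.

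Finally, the proof adjusts only finitely many components of the data. Locating the eigenvalues of $\mathcal L$ would indicate whether this blow-up is stable.

## VII. Bibliography

**Primary Literature**

1. Alazman AA, Albert JP, Bona JL, Chen M, Wu J (2006) Comparisons between the BBM equation and a Boussinesq system. Adv Diff Eq 11:121-166
2. Alonso-Orán D, Granero-Belinchón R (2026) Finite time singularity formation for a nonlocal Boussinesq system arising in cold-plasma dynamics. arXiv:2609.22911
3. Amick CJ (1984) Regularity and uniqueness of solutions to the Boussinesq system of equations. J Diff Eq 54:231-247
4. Bae H, Granero-Belinchón R (2020) Singularity formation for the Serre-Green-Naghdi equations and applications to abcd-Boussinesq systems. arXiv:2001.11937
5. Bona JL, Chen M (2016) Singular solutions of a Boussinesq system for water waves. J Math Study 49:205-220
6. Bona JL, Chen M, Saut J-C (2002) Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I. J Nonl Sci 12:283-318
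7. Bona JL, Chen M, Saut J-C (2004) Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. II. Nonlinearity 17:925-952
8. Bricmont J, Kupiainen A (1994) Universality in blow-up for nonlinear heat equations. Nonlinearity 7:539-575
9. Chen M (1998) Exact solutions of various Boussinesq systems. Appl Math Lett 11:45-49
10. Chen RM, Jin J (2021) Global bifurcation of solitary waves to the Boussinesq abcd system. arXiv:2103.10812
11. Chen RM, Liu Y (2012) On the well-posedness of a weakly dispersive one-dimensional Boussinesq system. arXiv:1203.0365
12. Daniels J, Nguyen NV (2024) Exact Jacobi elliptic solutions of the abcd-system. arXiv:2402.16756
13. Dougalis VA, Durán A, López-Marcos MA, Mitsotakis DE (2007) A numerical study of the stability of solitary waves of the Bona-Smith family of Boussinesq systems. J Nonl Sci 17:569-607
14. Klein C, Saut J-C (2023) Numerical study of the Amick-Schonbek system. arXiv:2311.17517
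15. Koch H (2015) Self-similar solutions to super-critical gKdV. Nonlinearity 28:545-575
16. Maulén C, Muñoz C (2026) On asymptotic stability of abcd solitary waves: the Kaup-Broer-Kupershmidt case. arXiv:2612.15381
17. Merle F, Raphaël P, Rodnianski I, Szeftel J (2022) On the implosion of a compressible fluid II: Singularity formation. Ann Math 196:779-889
18. Merle F, Zaag H (1997) Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$. Duke Math J 86:143-195
19. Saut J-C, Wang C, Xu L (2015) The Cauchy problem on large time for surface waves type Boussinesq systems II. arXiv:1511.08824
20. Schonbek ME (1981) Existence of solutions for the Boussinesq system of equations. J Diff Eq 42:325-352

**Books and Reviews**

Engel K-J, Nagel R (2000) One-parameter semigroups for linear evolution equations. Springer-Verlag, New York

Hereman W (2013) Shallow water waves and solitary waves. arXiv:1308.5383

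Olver FWJ, Lozier DW, Boisvert RF, Clark CW (eds) (2010) NIST handbook of mathematical functions. Cambridge University Press, Cambridge
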